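\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=0.8in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title{Sharp uniform-in-time strong convergence rates without contractivity, with an application to the generalized A\"{i}t-Sahalia model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strong error bounds for SDEs that hold uniformly in time are usually proved under a contractivity condition, which fails for multistable models. We remove this condition and determine the optimal rate. Consider a dissipative equation in any dimension with one-sided Lipschitz drift and nondegenerate additive noise, and let $p_*$ be the point beyond which its moment Lyapunov exponent is positive. An explicit, unconditionally domain-preserving Euler scheme has uniform-in-time $L^p$ order $\min\{1,p_*/p\}$. No method that samples the Brownian motion forward in time has a higher order, even with step-size control. A positive order is possible if and only if the top Lyapunov exponent is negative. In dimension one we prove $p_*>1$. For the non-critical A\"{i}t-Sahalia model this gives, on the whole time axis, order one in $L^1$ and a mean-square order larger than $1/2$, and $1/2$ is the best bound valid for all parameters. In every dimension $d\ge5$ we construct a Langevin equation for which no such method converges uniformly in time.
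\end{abstract}

\noindent\textbf{Keywords:} A\"{i}t-Sahalia model; Explicit scheme; Uniform-in-time strong convergence; Moment Lyapunov exponent; Lower error bounds.

\section{Introduction}

The generalized A\"{i}t-Sahalia model \cite{AS,SMHP} describes an interest rate by the stochastic differential equation (SDE)
\begin{equation}\label{eq:AS}
\dd S_t=\big(c_{-1}S_t^{-1}-c_0+c_1S_t-c_2S_t^{\kappa}\big)\dd t+c_3S_t^{\rho}\,\dd W_t,\qquad S_0>0,
\end{equation}
with positive coefficients and $\kappa,\rho>1$. Its approximation on a bounded time interval has been studied intensively. Szpruch et al.\ \cite{SMHP} and Neuenkirch and Szpruch \cite{NS} analyzed implicit methods. With multilevel Monte Carlo (MLMC) simulation \cite{Gi} in view, Liu, Cao and Wang \cite{LCW} constructed an explicit scheme that is positive for every step-size $h$ and has mean-square order $1/2$. Explicit schemes of order one followed \cite{JLWZ,WLX}, and the construction of domain-preserving schemes remains an active subject, see, e.g., \cite{HHX}.

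The error constants in such finite-time results grow with the horizon, although the model is ergodic. This growth can be real. The tamed scheme of \cite{LCW} satisfies $\E[Y_{n+1}\mid Y_n]\ge(1+c_1h)Y_n-C\sqrt h$ and its first step is unbounded, so $\E Y_n\to\infty$ for fixed $h$.

The uniform-in-time strong error bounds known to us, such as \cite{FG20,WW}, assume that the equation is contractive. For additive noise and drift $b$, this means $\langle b(x)-b(y),x-y\rangle\le-c|x-y|^2$. The condition excludes Langevin equations with non-convex potentials. It also excludes \eqref{eq:AS} when the drift is bistable and the noise is small. Without contractivity, one can compare laws by changing the coupling of the noise \cite{Eb,MMS}, or modify MLMC by a change of measure \cite{FG19}. These techniques do not tell us whether the numerical path stays close to the solution driven by the same Brownian motion.

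We answer this question for dissipative equations
\begin{equation}\label{eq:SDE}
\dd X_t=b(X_t)\,\dd t+\sigma\,\dd W_t,\qquad X_0=x_0\in D\subset\R^d,
\end{equation}
with one-sided Lipschitz drift and an invertible constant matrix $\sigma$. After the Lamperti transformation, this class contains \eqref{eq:AS} in the non-critical case $\kappa+1>2\rho$. Let $J_t$ be the derivative of $X_t$ with respect to the initial value, and let $\E_\pi$ denote expectation when $X_0$ has the invariant law $\pi$. Define
\begin{equation}\label{eq:exponents}
\lambda=\lim_{t\to\infty}\frac{\E_\pi\log\|J_t\|}{t},\qquad
\Lambda(p)=\limsup_{t\to\infty}\frac{\log\E_\pi\|J_t\|^p}{t},\qquad
p_*=\sup\{p\ge0:\Lambda(p)\le0\}.
\end{equation}
Thus $\lambda$ is the top Lyapunov exponent, $\Lambda$ is the moment Lyapunov exponent, and $p_*\in[0,\infty]$. Our main result, Theorem \ref{thm:main}, states that an explicit projected Euler scheme satisfies
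\begin{equation}\label{eq:intro}
\sup_{n\ge0}\|X_{nh}-Y_n\|_{L^p}=h^{\min\{1,\,p_*/p\}+o(1)}\qquad\text{for every }p>0,
\end{equation}
with an error of exact order $h$ when $p<p_*$. The exponent is optimal among all methods that sample $W$ forward in time at mean rate $1/h$, including adaptive ones. It is positive if and only if $\lambda<0$. We draw three consequences.
\begin{itemize}
\item For $d=1$ one always has $p_*>1$, and $p_*$ is given by a Rayleigh quotient.
\item For the non-critical model \eqref{eq:AS}, the optimal uniform-in-time mean-square order exceeds $1/2$ but can be arbitrarily close to it. This justifies MLMC with constants independent of the horizon.
\item For Langevin equations, order one holds in every $L^p$ if and only if the potential is convex. For $d\ge5$ there are bounded perturbations of a quadratic potential with $\lambda>0$, and then no method in our class converges uniformly in time.
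\end{itemize}
As far as we know, these are the first sharp uniform-in-time strong rates for non-contractive SDEs.

Several ideas come from earlier work. Moment Lyapunov exponents are classical \cite{Ar}. The principle that their nontrivial zero governs rare large separations goes back to Kesten \cite{Ke} for random recursions and to Baxendale and Stroock \cite{BS} for nondegenerate flows on compact manifolds. Flandoli, Gess and Scheutzow \cite{FGS} derived synchronization from local stability and controllability, and we follow that route in one step of our proof. They also proved $\lambda<0$ for several classes of gradient systems; our last example shows that it fails in general. The relevance of synchronization to numerical methods appears in \cite{LPP}. Finite-time lower bounds can be found in \cite{CC,HHM}. Our task is to connect these subjects with matching exponents, on a noncompact domain and without any nondegeneracy assumption on the linearized flow.

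Section \ref{sec:setting} describes the class of equations, and Section \ref{sec:flow} analyzes their flows. The scheme is introduced in Section \ref{sec:scheme}, and the main theorem is proved in Section \ref{sec:rate}. Section \ref{sec:appl} contains the applications, and Section \ref{sec:concl} lists what remains open.

\section{The class of equations}\label{sec:setting}

We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure, $\|\cdot\|$ for the operator norm, and $\|\xi\|_p=(\E|\xi|^p)^{1/p}$ for $p>0$. The Brownian motion $W$ is $d$-dimensional, with augmented filtration $(\mathcal F_t)$. Positive constants $c,C$ may change from line to line. They never depend on time, on the step-size or on the method in a lower bound. The generator of \eqref{eq:SDE} is $\mathcal L$, its semigroup is $P_t$, and $b'$ is the Jacobian of $b$.

\begin{assumption}\label{ass}
The set $D\subset\R^d$ is open and convex, $b\in C^2(D;\R^d)$, $\sigma$ is invertible, and the following hold.
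\begin{enumerate}[(i)]
\item There is $L\ge0$ with $\langle b'(x)v,v\rangle\le L|v|^2$ for all $x\in D$, $v\in\R^d$.
\item There are a convex function $V\in C^3(D;[1,\infty))$ with compact sublevel sets and constants $m\ge1$, $c_V>0$ such that
\[
|x|+\sum_{j=0}^2|\nabla^jb(x)|+\sum_{j=1}^3|\nabla^jV(x)|\le CV(x)^m,\qquad
\mathcal LV^q\le C_q-c_VqV^q\quad\text{for all }q\ge1 .
\]
\item For each $v\neq0$ there is $z$ with $z,z+v\in D$ and $\langle b(z+v)-b(z),v\rangle<0$.
\end{enumerate}
\end{assumption}

Assumption \ref{ass} is in force throughout. Note that $L$ may be arbitrarily large. Condition (iii) is automatic in the following two examples.

\begin{example}\label{ex:Rd}
Let $D=\R^d$, let (i) hold, let $b,\nabla b,\nabla^2b$ grow polynomially, and suppose $\langle x,b(x)\rangle\le C-c|x|^2$. Then (ii) holds with $V=(1+|x|^2)^{1/2}$. For large $n$ we have $\langle b(nv),v\rangle<0<\langle b(-nv),v\rangle$, so (iii) holds at some $z\in\mathbb Zv$.
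\end{example}

\begin{example}\label{ex:AS}
Let $\kappa+1>2\rho$ in \eqref{eq:AS}. Then $X=S^{1-\rho}$ solves \eqref{eq:SDE} on $D=(0,\infty)$ with $\sigma=(1-\rho)c_3$ and
\[
b(x)=(\rho-1)\Big(-c_{-1}x^{\frac{\rho+1}{\rho-1}}+c_0x^{\frac{\rho}{\rho-1}}-c_1x+c_2x^{-\frac{\kappa-\rho}{\rho-1}}+\tfrac{\rho c_3^2}{2}x^{-1}\Big).
\]
Take $V(x)=x+1/x$. Since $\frac{\kappa-\rho}{\rho-1}>1$, both $b'$ and $\mathcal LV^q/V^q$ tend to $-\infty$ at $0$ and at $\infty$. This gives (i) and (ii), while (iii) follows from $b(0+)=+\infty$.
\end{example}

By (ii), the solution $X^x$ started at $x$ stays in $D$ for all time. Put $U=V^k$, where $k\ge1$ and $c_Vk\ge L+1$. The It\^o formula, and the Jensen inequality when $p<1$, give
\begin{equation}\label{eq:lyap}
P_tU^p\le e^{-p(L+1)t}U^p+C_p,\qquad t\ge0,\ p>0 .
\end{equation}
We use the following standard properties of nondegenerate diffusions, where $K\subset D$ is any compact set. They follow from the Girsanov theorem, local parabolic estimates \cite{BKRS} and the Harris theorem \cite{MT}.
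\begin{enumerate}
\item[(F1)] On a bounded time interval, $X^x$ stays with positive probability in any given tube around a continuous path in $D$ that starts at $x$.
\item[(F2)] For $t>0$, $X_t^x$ has a density. At $t=1$ it is bounded on $K$, uniformly in $x\in D$. The process killed on leaving a convex open set $O\Subset D$ has a positive continuous transition density on $(0,\infty)\times O\times O$.
\item[(F3)] There is a unique invariant law $\pi$. It integrates all powers of $V$, its density is bounded away from zero on $K$, and $|P_tf-\pi(f)|\le Ce^{-ct}V^m$ whenever $|f|\le V^m$.
\end{enumerate}

Let $A(x,y)=\int_0^1b'(x+s(y-x))\,\dd s$. Convexity of $V$ gives $\|A(x,y)\|\le C(V(x)+V(y))^m$. Let $J_t(x,y)$ solve $\dot J_t=A(X^x_t,X^y_t)J_t$ with $J_0=I$, and put $J_t(x)=J_t(x,x)$. By (i),
\begin{equation}\label{eq:J}
X_t^y-X_t^x=J_t(x,y)(y-x),\qquad\|J_t(x,y)\|\le e^{Lt}.
\end{equation}
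Along any convergent sequence of initial values, the solutions and these matrices therefore converge almost surely. In particular, probabilities of open conditions are lower semicontinuous in the initial values. By \eqref{eq:lyap}, expectations of continuous functions bounded by powers of $V$ are continuous in the initial values.

\section{Long-time behavior of the flow}\label{sec:flow}

We show that two solutions approach each other exponentially fast in $L^p$ for $p<p_*$. Conversely, for $q>p_*$, two suitably placed solutions at distance $r$ separate with probability at least $cr^q$. We begin with three lemmas.

\begin{lem}\label{lem:iter}
Let $P$ be a Markov kernel and let $\Phi\ge0$ satisfy $P\Phi\le C\Phi$. Suppose there are $N\in\N$ and $\vartheta<1$ such that each state $z$ has some $1\le n\le N$ with $P^n\Phi(z)\le\vartheta\Phi(z)$. Then $P^n\Phi\le Ce^{-cn}\Phi$ for all $n$.
\end{lem}
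\pf The least constants $\alpha_n$ with $P^n\Phi\le\alpha_n\Phi$ satisfy $\alpha_n\le\vartheta\max\{\alpha_{n-1},\dots,\alpha_{n-N}\}$ for $n\ge N$. \qed

\begin{lem}\label{lem:reach}
Let $B\subset D$ be an open ball and $\eps>0$. Let $v_t$ be either $X_t^y-X_t^x$ or $J_t(x)v_0$. Then $\PP(X^x_n\in B,\ |v_n|<\eps)>0$ for some $n\in\N$.
\end{lem}
\pf The Markov process $(X_t^x,v_t)$ has the open state space $\{(z,v):z,z+v\in D\}$ in the first case and $D\times\R^d$ in the second. Let $\mathcal R$ be the set of states each of whose neighborhoods has positive probability at some time. This set is relatively closed. By lower semicontinuity, it contains every state that is reachable in the same sense from one of its points.

If $(z,v)\in\mathcal R$ and $(z',v)$ is a state, then $(z',v)\in\mathcal R$. Indeed, by (F1) and convexity, $X$ can follow the segment from $z$ to $z'$ so quickly that $v_t$ changes arbitrarily little.

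Let $r=\inf\{|v|:(z,v)\in\mathcal R\}$, and take $(z_j,v^j)\in\mathcal R$ with $v^j\to v$, $|v|=r$. Suppose $r>0$. By Assumption \ref{ass}(iii), and the mean value theorem in the second case, there is a state $(z,v)$ at which $\frac{\dd}{\dd t}|v_t|^2<0$. For large $j$ we have $(z,v^j)\in\mathcal R$, so $(z,v)\in\mathcal R$. From this state $|v_t|$ falls below $r$, a contradiction. Hence $r=0$. Finally, move $X$ into $B$ and keep it there until the next integer time. This increases $|v_t|$ by a factor of at most $e^L$. \qed

\medskip
Fix a maximal chain $\{0\}=E_0\subset E_1\subset\dots\subset\R^d$ of subspaces invariant under all the matrices $b'(x)$. We call $F=E_i\cap E_{i-1}^\perp$ a \emph{block} and denote the orthogonal projection onto it by $\Pi$. For a matrix $M$ preserving the chain, such as $A(x,y)$ or $J_t(x,y)$, put $\bar M=\Pi M|_F$. The map $M\mapsto\bar M$ is multiplicative, and $\Pi Mv=\bar M\Pi v$ for $v\in E_i$. By maximality, the matrices $\bar b'(x)$ have no common invariant subspace except $\{0\}$ and $F$. The next lemma shows that every vector in a block picks up the growth of the whole block.

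\begin{lem}\label{lem:minor}
Fix a block $F$ and a compact set $K\subset D$. There is $c>0$ such that, for all $x\in K$, unit vectors $\theta\in F$, times $t\ge0$, Borel sets $B\subset D$ and nondecreasing $f\ge0$,
\[
\int_0^1\E\big[f(|\bar J_{s+t}(x)\theta|);\,X^x_{s+t}\in B\big]\dd s\ \ge\ c\int_K\E\big[f(c\|\bar J_t(y)\|);\,X_t^y\in B\big]\dd y .
\]
\end{lem}
\pf We first show that, uniformly in $x\in K$, unit vectors $\theta,\ell\in F$ and Borel sets $B'\subset K$,
\begin{equation}\label{eq:minor}
\int_0^1\PP\big(|\langle\ell,\bar J_s(x)\theta\rangle|\ge c,\ X_s^x\in B'\big)\dd s\ge c|B'| .
\end{equation}
Fix $(x,\theta,\ell)$. There are $z_j\in D$ and $s_j>0$ with $T=\sum_js_j<1$ such that
\[
\big\langle\ell,e^{s_k\bar b'(z_k)}\cdots e^{s_1\bar b'(z_1)}\theta\big\rangle\ne0 .
\]
Otherwise, differentiation at $s_j=0$ would show that $\ell$ is orthogonal to the invariant subspace generated by $\theta$, which is $F$.

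Approximate the piecewise constant path through the $z_j$ by a continuous path $\gamma$ on $[0,T]$ starting at $x$, so closely that the corresponding scalar product is still nonzero. Choose a convex open set $O\Subset D$ containing $K$ and $\gamma$. For small $\eps$, we have $|\langle\ell,\bar J_s\theta\rangle|\ge c$ for $s\in[T,T+\eps]$ whenever $X$ stays within $\eps$ of $\gamma$ on $[0,T]$ and in $O$ on $[T,s]$. By (F1) and (F2), for $s\in[T+\eps/2,T+\eps]$ this event occurs together with $X_s\in B'$ with probability at least $c|B'|$. These bounds persist in a neighborhood of $(x,\theta,\ell)$, so compactness gives \eqref{eq:minor}.

Write $\int_0^1\PP(X^x_s\in\dd y,\ \bar J_s(x)\theta\in\dd v)\,\dd s=\mu_y(\dd v)\,\dd y$. Apply \eqref{eq:minor} to a countable dense set of vectors $\ell$, and recall that $|v|\le e^L$. After decreasing $c$, we obtain $\mu_y(|\langle\ell,v\rangle|\ge c)\ge c$ for almost every $y\in K$ and all unit $\ell$. Every matrix $M$ has a unit vector $\ell$ with $|Mv|\ge\|M\|\,|\langle\ell,v\rangle|$ for all $v$. Taking $M=\bar J_t(y)$ and using the Markov property at time $s$ proves the lemma. \qed

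\medskip
For a given block, define
\[
a_t(p,K)=\int_K\E\big[\|\bar J_t(y)\|^p;\,X_t^y\in K\big]\dd y .
\]
The key step is that subexponential growth of one moment forces exponential decay of all lower moments.

\begin{prop}\label{prop:decay}
Let $0<p<q$. Suppose that $\limsup_{t\to\infty}t^{-1}\log a_t(q,K)\le0$ for every block and every compact $K\subset D$. Then
\begin{equation}\label{eq:decay}
\E\big[\|J_t(x)\|^pU(X_t^x)^p\big]\le Ce^{-ct}U(x)^p,\qquad x\in D,\ t\ge0 .
\end{equation}
\end{prop}
\pf \emph{Step 1: reduction to a compact set.} Fix a block. For $r\in\{p,q\}$ put $\eta=e^{-r/2}$. If $K$ is a sufficiently large sublevel set of $U$, then for both values of $r$,
\begin{equation}\label{eq:K}
e^{rL}P_1U^r\le\eta U^r+C\mathbf 1_K,\qquad e^{rL}P_1(U^r\mathbf 1_{K^c})\le\eta U^r .
\end{equation}
The first bound follows from \eqref{eq:lyap}, and so does the second outside a fixed compact set. On that compact set, use $P_1(U^r\mathbf 1_{\{U>R\}})\le R^{-1}P_1U^{r+1}$. The first bound also implies that $(X_n)_{n\in\N}$ visits $K$ infinitely often.

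Put
\[
\psi_t(x)=\E\big[\|\bar J_t(x)\|^rU(X^x_t)^r\big],\qquad m_t(r)=\sup_D\psi_t/U^r,\qquad u_t(r)=\int_K\psi_t .
\]
Splitting off the first unit of time gives $\psi_{t+1}\le e^{rL}P_1\psi_t$. Splitting off the last one gives $\psi_{t+1}(x)\le e^{rL}\E[\|\bar J_t(x)\|^rP_1U^r(X^x_t)]$. By (F2) and \eqref{eq:K}, these inequalities imply
\begin{equation}\label{eq:DF}
m_{t+1}(r)\le\eta\,m_t(r)+Cu_t(r),\qquad u_{t+1}(r)\le\eta\,u_t(r)+Ca_t(r,K).
\end{equation}

\emph{Step 2: decay in one block.} For $0<s\le1$, the integral $\hat a(s)=\int_0^\infty e^{-st}a_t(q,K)\,\dd t$ is finite by hypothesis, and $\hat a(s)\ge\hat a(1)>0$. Since $m_t$ and $u_t$ are bounded on $[0,1]$, integrating \eqref{eq:DF} gives $\int_0^\infty e^{-st}m_t(q)\,\dd t\le C\hat a(s)$, with $C$ independent of $s$. For $v\in F$ define
\[
\varphi_s(x,v)=\frac1{\hat a(s)}\int_0^\infty e^{-st}\,\E\big[|\bar J_t(x)v|^q;\,X^x_t\in K\big]\dd t,\qquad\varphi=\liminf_{j\to\infty}\varphi_{1/j}.
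\]
Lemma \ref{lem:minor} and the preceding bound give
\begin{equation}\label{eq:phi}
c|v|^q\le\varphi(x,v)\le C|v|^q,\qquad x\in K .
\end{equation}
The Markov property gives $\E\varphi_s(X^x_1,\bar J_1(x)v)\le e^s\varphi_s(x,v)$. By the Fatou lemma, $M_n=\varphi(X^x_n,\bar J_n(x)v)$ is a nonnegative supermartingale for $x\in K$. It therefore has a finite limit almost surely.

By Lemma \ref{lem:reach}, \eqref{eq:phi} and compactness, there are $N$ and $c>0$ with the following property. Whenever $X_k\in K$, the conditional probability that $M_{k+n}\le M_k/2$ for some $1\le n\le N$ is at least $c$. By the conditional Borel--Cantelli lemma, such a halving occurs infinitely often. Hence $M_n\to0$.

By \eqref{eq:phi}, the variables $|\bar J_n(x)v|\mathbf 1_K(X^x_n)$ tend to zero almost surely and are bounded in $L^q$, uniformly in $x\in K$. Thus $a_n(p,K)\to0$, and \eqref{eq:DF} gives $m_n(p)\to0$.

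\emph{Step 3: recombination of the blocks.} Let $R_\eps$ act as multiplication by $\eps^i$ on the $i$-th block. Since $J_n$ is block upper triangular,
\begin{equation}\label{eq:conj}
\|R_\eps^{-1}J_nR_\eps\|\le\max_{\text{blocks}}\|\bar J_n\|+C\eps e^{Ln}.
\end{equation}
Choose first $n$ large and then $\eps$ small. Step 2 and \eqref{eq:lyap} yield $\E[\|R_\eps^{-1}J_n(x)R_\eps\|^pU(X^x_n)^p]\le\frac12U(x)^p$ for all $x$. Iteration proves \eqref{eq:decay}. \qed

\begin{cor}\label{cor:dich}
\begin{enumerate}[(a)]
\item If $0<p<p_*$, then \eqref{eq:decay} holds.
\item If $q>p_*$, then $\sup_ta_t(q,K)=\infty$ for some block and some compact $K$.
\item $p_*>0$ if and only if $\lambda<0$.
\end{enumerate}
\end{cor}
\pf For (a), choose $q>p$ with $\Lambda(q)\le0$, and note that $a_t(q,K)\le C\E_\pi\|J_t\|^q$ by (F3). If (b) failed, Proposition \ref{prop:decay} would give $\Lambda(p)<0$ for $p_*<p<q$, which is impossible. If $p_*>0$, then (a) and the Jensen inequality give $\lambda\le\Lambda(p)/p<0$ for small $p$.

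Conversely, let $\lambda<0$. There are $T\in\N$ and $M>0$ such that the bounded function $g(x)=\E\max\{\log\|J_T(x)\|,-M\}$ has $\pi(g)<0$. By (F3),
\[
\E\log\|J_{nT}(x)\|\le\sum_{j<n}P_{jT}g(x)\longrightarrow-\infty .
\]
Put $\Gamma_n(x)=\|J_n(x)\|U(X^x_n)/U(x)$. For each $x$ there is thus an $n$ with $\E\log\Gamma_n(x)<0$, and hence a $p>0$ with $\E\Gamma_n(x)^p<1$. This inequality persists near $x$ and for smaller $p$. Outside a compact set, $\E\Gamma_1(x)\le e^{-1/2}$ by \eqref{eq:lyap}. After taking a finite cover of that set, we can apply Lemma \ref{lem:iter} to the chain $(X_n,J_n)$ and $\Phi(x,J)=\|J\|^pU(x)^p$, for some $p>0$. It gives $\Lambda(p)<0$. \qed

\medskip
We now pass from the linearized flow to pairs of solutions.

\begin{prop}[Synchronization]\label{prop:sync}
For $0<p<p_*$ and all $x,y\in D$, $t\ge0$,
\[
\E|X_t^x-X_t^y|^p\le Ce^{-ct}|x-y|^p\big(U(x)^p+U(y)^p\big).
\]
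\end{prop}
\pf Let $P$ be the time-one kernel of the pair, and put $\Theta(x,y)=U(x)^p+U(y)^p$ and $\Phi=|x-y|^p\Theta$. By \eqref{eq:lyap} and \eqref{eq:J}, $P\Phi\le C\Phi$. Outside a large sublevel set $\mathcal K$ of $\Theta$, we also have $P\Phi\le e^{-p/2}\Phi$ and $P\Theta\le e^{-p/2}\Theta$. In particular, the pair visits $\mathcal K$ infinitely often.

By Corollary \ref{cor:dich}(a), there is $n_0$ such that the continuous function
\[
\E\big[\|J_{n_0}(x,y)\|^p\,\Theta(X^x_{n_0},X^y_{n_0})\big]\big/\Theta(x,y)
\]
is at most $1/4$ on the diagonal. Hence, for some $\delta>0$, we have $P^{n_0}\Phi\le\Phi/2$ on $\mathcal K\cap\{|x-y|<\delta\}$. It remains to treat the compact set $\mathcal K'=\mathcal K\cap\{|x-y|\ge\delta\}$, on which $\Phi\ge\delta^p$.

Let $\chi(x,y)=\PP(|X^x_t-X^y_t|\to0)$. Observe the pair with time steps $1$ outside $\mathcal K$ and $n_0$ in $\mathcal K\setminus\mathcal K'$, until it is observed in $\mathcal K'$. At each step, the conditional mean of $\Phi$ shrinks by a fixed factor. If initially $\Phi<\delta^p/2$, the pair is therefore observed in $\mathcal K'$ with probability at most $1/2$. On the complementary event, $\Phi$ tends to zero almost surely along the observations. By \eqref{eq:J}, it follows that $\chi\ge1/2$ on the open set $\{\Phi<\delta^p/2\}$.

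Lemma \ref{lem:reach} and compactness now give $\inf_{\mathcal K}\chi>0$. By L\'evy's zero--one law, $\chi(X_n^x,X_n^y)$ converges to the indicator of $\{|X^x_t-X^y_t|\to0\}$. Since $\mathcal K$ is visited infinitely often, $\chi\equiv1$. The uniform moment bounds \eqref{eq:lyap} then imply $P^n\Phi\to0$ pointwise. Hence finitely many of the open sets $\{P^n\Phi<\Phi/2\}$ cover $\mathcal K'$. Lemma \ref{lem:iter} gives the assertion at integer times, and \eqref{eq:J} extends it to all times. \qed

\begin{prop}[Rare separation]\label{prop:sep}
Let $q>p_*$. There is a block $F=E_i\cap E_{i-1}^\perp$ such that, for every compact $K_0\subset D$, there are $\delta\in(0,\frac12)$ and $c,C>0$ with the following property. If $x\in K_0$, $y\in D$, $y-x\in E_i$, $|y-x|\le\delta$ and $|\Pi(y-x)|\ge r>0$, then
\[
\sum_{0\le j\le C\log(1/r)}\PP\big(|X_j^y-X_j^x|>e^{-L}\delta\big)\ge c\,r^q .
\]
\end{prop}
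\pf Take the block and the set $K$ from Corollary \ref{cor:dich}(b). Enlarge $K$ to a compact convex set containing $K_0$. Its boundary is a null set. By Lemma \ref{lem:minor}, for each $x\in K$ and unit $\theta\in F$ there is $t>0$ such that
\begin{equation}\label{eq:grow}
\E\big[|\bar J_t(x,y)\theta|^q;\,X_t^x\in\operatorname{int}K\big]>2
\end{equation}
at $y=x$. The left side is lower semicontinuous in $(x,y,\theta)$. By compactness, there are $\delta$ and a Borel function $t(x,\theta)$ with finitely many values, all at most some $T$, such that \eqref{eq:grow} holds with $t=t(x,\theta)$ whenever $|y-x|\le\delta$.

The difference $\Delta_t=X_t^y-X_t^x$ stays in $E_i$, and $\Pi\Delta_t=\bar J_t(x,y)\Pi\Delta_0\ne0$. Put $T_0=0$, and let $G_k$ be the event that $X^x_{T_j}\in K$ and $|\Delta_{T_j}|\le\delta$ for all $j\le k$. On $G_k$ set
\[
T_{k+1}=T_k+t\big(X^x_{T_k},\Pi\Delta_{T_k}/|\Pi\Delta_{T_k}|\big).
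\]
The events $H_k=G_k\cap\{|\Delta_{T_{k+1}}|>\delta\}$ are disjoint. Let $\alpha_k=\E[|\Pi\Delta_{T_k}|^q;G_k]$. The Markov property, \eqref{eq:grow} and \eqref{eq:J} give
\[
2\alpha_k\le\alpha_{k+1}+(\delta e^{LT})^q\,\PP(H_k).
\]
Consequently,
\[
r^q\le\alpha_0\le2^{-n}\delta^q+C\,\PP\Big(\sup_{t\le nT}|\Delta_t|>\delta\Big).
\]
Choose $n=\lceil1+q\log_2(1/r)\rceil$, so that the first term on the right is at most $r^q/2$. Since $|\Delta_{\lfloor t\rfloor}|\ge e^{-L}|\Delta_t|$, the claim follows. \qed

\section{The explicit domain-preserving Euler-type scheme}\label{sec:scheme}

Fix $R\ge V(x_0)$. For $h>0$ put $R_h=R\max\{1,h^{-1/(8m)}\}$ and $D_h=\{x\in D:V(x)\le R_h\}$. Let $\mathcal P_h:\R^d\to D_h$ be any Borel map that is the identity on $D_h$. With $t_n=nh$ and $\Delta W_n=W_{t_{n+1}}-W_{t_n}$, define
\begin{equation}\label{eq:scheme}
Y_{n+1}=\mathcal P_h\big(Y_n+b(Y_n)h+\sigma\Delta W_n\big),\qquad Y_0=x_0 .
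\end{equation}
In Examples \ref{ex:Rd} and \ref{ex:AS}, one can take the projection onto a ball and onto an interval, respectively. The scheme is explicit and stays in $D$ for every $h>0$. Projected schemes are well known \cite{BIK,CJM}. We prove the two properties that we need, since their constants must be independent of time. From now on, $h=1/N$ with $N\in\N$.

\begin{lem}\label{lem:mom}
For every $q\ge1$, we have $\sup_{h,n}\E V(Y_n)^q<\infty$. The corrections $\zeta_n=Y_{n+1}-Y_n-b(Y_n)h-\sigma\Delta W_n$ satisfy $\sup_n\|\zeta_n\|_q\le C_qh^2$.
\end{lem}
\pf Extended by zero outside $D$, the function $V^{-m}$ is Lipschitz continuous on $\R^d$. Hence there is $r_0>0$ such that $|z|\le r_0V(x)^{-m}$ implies $x+z\in D$ and $V(x+z)\le2V(x)$. For such $z$, we have $|\nabla^j(V^q)(x+z)|\le C_qV(x)^{q+jm}$ for $j\le3$.

Let $x\in D_h$ and $\xi=b(x)h+\sigma\Delta W_n$. Since $V(x)^m\le Ch^{-1/8}$, all $L^j$ norms of $\xi$ are $O(h^{1/2})$. The event $\{|\xi|>r_0V(x)^{-m}\}$ therefore has probability $O(h^j)$ for every $j$. On this event use $V\circ\mathcal P_h\le R_h$. On its complement use $V(\mathcal P_h(x+\xi))\le V(x+\xi)$ and the Taylor formula. With all functions evaluated at $x$, we obtain
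\begin{align*}
\E V(\mathcal P_h(x+\xi))^q&\le V^q+h\mathcal LV^q+C_q\big(h^2V^{q+4m}+h^{3/2}V^{q+3m}+h^2\big)\\
&\le\big(1-c_Vqh+C_qh^{9/8}\big)V^q+C_qh .
\end{align*}
Iteration gives the moment bound for small $h$. For the remaining $h$, it follows from $V(Y_n)\le R_h$.

The correction $\zeta_n$ has bounded moments of all orders. It vanishes unless $V(Y_n)>R_h/2$ or the exceptional event above occurs. Both events have probability $O(h^j)$ for every $j$, so the H\"older inequality completes the proof. \qed

\medskip
Write $X_{s,t}(y)$ for the solution at time $t$ that starts from $y$ at time $s$.

\begin{lem}\label{lem:local}
For every $q\ge1$, every integer $k\ge0$ and $k\le t_n\le k+1$, we have $\|X_{k,t_n}(Y_{kN})-Y_n\|_q\le C_qh$.
\end{lem}
\pf Put $\tilde X_t=X_{k,t}(Y_{kN})$, $e_n=\tilde X_{t_n}-Y_n$ and $A_n=A(Y_n,\tilde X_{t_n})$. By \eqref{eq:lyap} and Lemma \ref{lem:mom}, all moments of $V(\tilde X_t)$, $e_n$ and $A_n$ are uniformly bounded. In particular, we may assume $Lh\le1/2$. The It\^o formula gives $e_{n+1}=e_n+hA_ne_n+r_n$, where
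\[
r_n=\int_{t_n}^{t_{n+1}}(t_{n+1}-s)\big(\mathcal Lb(\tilde X_s)\,\dd s+b'(\tilde X_s)\sigma\,\dd W_s\big)-\zeta_n .
\]
By the Burkholder inequality, $\Sigma_n=\sum_{j=kN}^{n-1}r_j$ is $O(h)$ in every $L^q$. The variables $\tilde e_n=e_n-\Sigma_n$ satisfy $\tilde e_{n+1}=\tilde e_n+hA_ne_n$, and hence
\[
(I-hA_n)\tilde e_{n+1}=\tilde e_n+hA_n\Sigma_n-h^2A_n^2e_n .
\]
Since $|(I-hA_n)v|\ge(1-Lh)|v|$, we get $\|\tilde e_{n+1}\|_q\le(1+2Lh)(\|\tilde e_n\|_q+Ch^2)$. Iterating at most $N$ times from $\tilde e_{kN}=0$ proves the lemma. \qed

\section{The uniform-in-time convergence rate and its optimality}\label{sec:rate}

A \emph{method with mean step-size $h$} evaluates $W$ at nodes $0<\tau_1<\tau_2<\dots$ tending to infinity, subject to two conditions. First, $\tau_1$ is deterministic and $\tau_{j+1}$ is a Borel function of $W_{\tau_1},\dots,W_{\tau_j}$. Second,
\[
\liminf_{T\to\infty}\ T^{-1}\,\E\,\#\{j:\tau_j\le T\}\le1/h .
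\]
The outputs $\hat X_k$, $k\in\N$, are arbitrary Borel functions of the entire sequence $(W_{\tau_j})_{j\ge1}$. This covers explicit, implicit and multistep schemes based on Brownian increments, with step-sizes chosen from the past. Define
\[
\mathcal E_p(h)=\sup_{n\ge0}\|X_{t_n}-Y_n\|_p,\qquad
\mathcal E_p^*(h)=\inf\ \limsup_{k\to\infty}\|X_k-\hat X_k\|_p,
\]
where $Y$ is the scheme \eqref{eq:scheme} and the infimum is over all methods with mean step-size $h$. Clearly $\mathcal E_p^*(h)\le\mathcal E_p(h)$.

\begin{thm}\label{thm:main}
Let Assumption \ref{ass} hold, and let $p>0$.
\begin{enumerate}[(a)]
\item If $p<p_*$, then $ch\le\mathcal E^*_p(h)\le\mathcal E_p(h)\le Ch$.
\item If $p\ge p_*$, then for every $\eps>0$,
\[
c_\eps h^{p_*/p+\eps}\le\mathcal E^*_p(h)\le\mathcal E_p(h)\le C_\eps h^{p_*/p-\eps}.
\]
\item The optimal order $\min\{1,p_*/p\}$ is positive if and only if $\lambda<0$. If $\lambda>0$, then $\inf_h\mathcal E_p^*(h)>0$.
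\end{enumerate}
\end{thm}
\pf \emph{Step 1: upper bounds.} Let $p<p_*$ and $l=\lfloor t_n\rfloor$. The flow property gives
\[
X_{t_n}-Y_n=\sum_{k=1}^{l}\Big[X_{k,t_n}\big(X_{k-1,k}(Y_{(k-1)N})\big)-X_{k,t_n}(Y_{kN})\Big]+\big[X_{l,t_n}(Y_{lN})-Y_n\big].
\]
Apply Proposition \ref{prop:sync} conditionally on $\mathcal F_k$, and then the Cauchy--Schwarz inequality with Lemmas \ref{lem:mom} and \ref{lem:local}. The $k$-th summand has $p$-th moment at most $Ce^{-c(t_n-k)}h^p$, and the last term has $p$-th moment at most $Ch^p$. Summing the norms if $p\ge1$, and the moments if $p<1$, gives $\mathcal E_p(h)\le Ch$.

Now let $0<q<q'<p_*\le p$. Since all moments of the error are bounded, the H\"older inequality gives
\[
\E|X_{t_n}-Y_n|^p\le C\big(\E|X_{t_n}-Y_n|^{q'}\big)^{q/q'}\le Ch^q .
\]
This is the upper bound in (b). If $p_*=0$, that bound follows from the moment estimates alone.

\emph{Step 2: a perturbation that the method cannot see.} The class of methods grows as $h$ decreases, so we may assume that $h$ is small. Fix any block $F=E_i\cap E_{i-1}^\perp$. By Lemma \ref{lem:reach}, $\bar b'$ is not identically zero. Choose $z\in D$ and a unit vector $u\in F$ with $\beta=|\Pi b'(z)u|>0$.

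For two paths $x_t,y_t$, let $A_t=A(x_t,y_t)$, and let $\Psi_{t,t'}$ be the propagator of $\dot v=A_tv$ from $t$ to $t'$. Choose $r,s\in(0,1)$ so small that the closed ball $B(z,2r)$ lies in $D$ and
\begin{equation}\label{eq:frozen}
|\Psi_{t,t'}A_tu-b'(z)u|\le\beta/2
\end{equation}
whenever $0\le t'-t\le s$ and both paths stay in $B(z,2r)$ on $[t,t']$.

Fix a method. There are infinitely many integers $k$ for which the expected number of nodes in $(k-1,k]$ is at most $2/h$. For such a $k$, put $\mathcal I=(k-s,k)$ and
\[
w(t)=\min\big\{h,\ \operatorname{dist}(t,\{\tau_j\}_j\cup\mathcal I^c)\big\},\qquad W'_t=W_t+\sigma^{-1}u\,w(t).
\]
The process $w$ is adapted, because the next node is known at every time. Also $|\dot w|\le\mathbf 1_{\mathcal I}$. By the Girsanov theorem, $W'$ is a Brownian motion under $Z\cdot\PP$, where
\[
Z=\exp\Big(-\int_{\mathcal I}\dot w\,\langle\sigma^{-1}u,\dd W\rangle-\tfrac12\int_{\mathcal I}\dot w^2|\sigma^{-1}u|^2\,\dd t\Big),\qquad\E Z^{-1}\le C .
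\]
Let $X'$ be the solution driven by $W'$, and put $\Delta=X'-X$. Since $w$ vanishes at the nodes, induction shows that the method has the same nodes, data and outputs for $W'$ as for $W$. Hence $\E|X_j-\hat X_j|^p=\E[Z|X'_j-\hat X_j|^p]$, and therefore
\begin{equation}\label{eq:twopoint}
\E|X_j-\hat X_j|^p\ge2^{-p-1}\,\E\big[\min\{1,Z\}\,|\Delta_j|^p\big].
\end{equation}

Let $G\in\mathcal F_k$ be the event that $X$ stays in $B(z,r)$ on $\mathcal I$, that $\mathcal I$ contains at most $M/h$ nodes, and that $Z\ge1/M$. The first condition has probability bounded below uniformly in $k$, by (F1) and the tightness of the laws of $X_{k-1}$. The other two fail with probability at most $C/M$. For a sufficiently large constant $M$, we thus have $\PP(G)\ge c$.

With $A_t=A(X_t,X'_t)$, variation of constants gives
\[
\Delta_{t'}=u\,w(t')+\int_{k-s}^{t'}\Psi_{t,t'}A_tu\,w(t)\,\dd t\ \in E_i,\qquad k-s\le t'\le k .
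\]
On $G$, \eqref{eq:frozen} shows that $|\Delta_{t'}|\le Ch$ until $X'$ leaves $B(z,2r)$. For small $h$, no such exit occurs before time $k$. It follows that $|\Pi\Delta_k|\ge\frac\beta2\int_{\mathcal I}w$.

Let $\eta=s/(4M+4)$. On $G$, the points of $\mathcal I$ within distance $\eta h$ of a node or an endpoint have total measure at most $2\eta(M+1)=s/2$. Thus $\int_{\mathcal I}w\ge\eta hs/2$. In summary, on $G$,
\begin{equation}\label{eq:inject}
X_k\in B(z,r),\qquad\Delta_k\in E_i,\qquad ch\le|\Pi\Delta_k|\le|\Delta_k|\le Ch,\qquad Z\ge1/M .
\end{equation}
After time $k$, the processes $X$ and $X'$ are driven by the same increments.

\emph{Step 3: lower bounds in (a) and (b).} Taking $j=k$ in \eqref{eq:twopoint} gives $\mathcal E_p^*(h)\ge ch$. For $q>p_*$, carry out Step 2 with the block from Proposition \ref{prop:sep}, and apply that proposition conditionally on $\mathcal F_k$. For some integer $j\ge k$ we obtain
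\[
\PP\big(G\cap\{|\Delta_j|>e^{-L}\delta\}\big)\ge\frac{c\,h^q}{\log(2/h)} .
\]
By \eqref{eq:twopoint}, the same lower bound holds for $\E|X_j-\hat X_j|^p$, with a smaller constant. Since $k$ can be arbitrarily large and $q>p_*$ is arbitrary, (b) follows.

\emph{Step 4: proof of (c).} The first assertion is Corollary \ref{cor:dich}(c). Let $\lambda>0$. By Kingman's subadditive ergodic theorem, for each block $t^{-1}\log\|\bar J_t\|$ converges almost surely to a constant $\bar\lambda$ when $X_0$ has law $\pi$. By subadditivity, $n\lambda\le\E_\pi\log\|R_\eps^{-1}J_nR_\eps\|$. Letting $\eps\to0$ and then $n\to\infty$ in \eqref{eq:conj} shows that some block has $\bar\lambda>0$. Fix this block.

Consider the Feller process $(X_t^x,X_t^y,\theta_t)$, where $\theta_t$ is the direction of $\bar J_t(x,y)\theta$. With $\mathcal G(x,y,\theta)=\langle\theta,A(x,y)\theta\rangle$,
\[
\log|\bar J_t(x,y)\theta|=\int_0^t\mathcal G(X_{t'}^x,X_{t'}^y,\theta_{t'})\,\dd t' .
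\]
Let $\nu$ be an ergodic invariant law carried by $\{x=y\}$. Its first marginal is $\pi$, and $\nu(\mathcal G)$ is the almost sure growth rate of $|\bar J_t\theta|$. Apply Lemma \ref{lem:minor} with $B=D$, a closed ball $K$, and $f$ the indicator of $[ce^{\bar\lambda t/2},\infty)$. Its right side tends to $c|K|>0$, so $\nu(\mathcal G)\ge\bar\lambda/2$. By ergodic decomposition, this holds for every invariant law carried by $\{x=y\}$.

Suppose that a sequence of methods has limiting errors $\eps_n\to0$. For the $n$-th method, perform Step 2 and condition on $G$. Let $\nu_n$ be a limit point of the time-averaged laws of $(X_t,X'_t,\Pi\Delta_t/|\Pi\Delta_t|)$, $t\ge k$. The law $\nu_n$ is invariant, and by \eqref{eq:lyap} all its moments of $V(x)+V(y)$ are bounded uniformly in $n$. By \eqref{eq:twopoint}, \eqref{eq:inject} and \eqref{eq:J}, we have $\int|x-y|^p\,\dd\nu_n\le C\eps_n^p$. Moreover, $\nu_n(\mathcal G)\le0$, because $\E[\log|\Pi\Delta_t|\mid G]$ is finite at $t=k$ and bounded above in $t$. A limit point $\nu$ of $(\nu_n)$ is thus invariant, is carried by $\{x=y\}$, and has $\nu(\mathcal G)\le0$. This is a contradiction. \qed

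\medskip
Step 1 uses only Lemmas \ref{lem:mom} and \ref{lem:local}. It therefore also proves a general convergence theorem.

\begin{cor}
Let $Y$ be any adapted $D$-valued scheme with $Y_0=x_0$ and $\sup_{h,n}\E V(Y_n)^q<\infty$ for all $q$. Suppose that Lemma \ref{lem:local} holds for $Y$ with $h^\gamma$ in place of $h$. Then $\sup_n\|X_{t_n}-Y_n\|_p\le Ch^\gamma$ for every $0<p<p_*$.
\end{cor}

\section{Applications}\label{sec:appl}

\subsection{Scalar equations and the A\"{i}t-Sahalia model}

\begin{thm}\label{thm:scalar}
Let $d=1$. Then $p_*>1$ and, with $\inf\emptyset=\infty$,
\begin{equation}\label{eq:rayleigh}
p_*=\inf\Big\{\frac{\sigma^2\int (f')^2\,\dd\pi}{2\int b'f^2\,\dd\pi}\ :\ f\in C_c^2(D),\ \int b'f^2\,\dd\pi>0\Big\}.
\end{equation}
\end{thm}
\pf Here $J_t=\exp\int_0^tb'(X_s)\,\dd s$ is positive. For $K=[x,y]$, property (F3) gives
\[
\int_K\E J_t(z)\,\dd z=\E X^y_t-\E X_t^x\le C_Ke^{-ct},
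\]
where $c$ does not depend on $K$. Since $J_t\le e^{Lt}$, there is $q>1$ such that $a_t(q,K)$ is bounded in $t$ for every $K$. Proposition \ref{prop:decay} gives $p_*\ge q>1$.

The Feynman--Kac semigroup $T_tf(x)=\E[J_t(x)^pf(X^x_t)]$ is self-adjoint on $L^2(\pi)$, and $\E_\pi J_t^p=\langle1,T_t1\rangle_\pi$. Put
\[
\mathcal Q_p(f)=\int\Big(p\,b'f^2-\frac{\sigma^2}2(f')^2\Big)\dd\pi,
\]
and let $\ell(p)$ be its supremum over $f\in C_c^2(D)$ with $\pi(f^2)=1$. Exhausting $D$ by bounded intervals with Dirichlet boundary conditions gives $\langle1,T_t1\rangle_\pi\le e^{t\ell(p)}$. For each such $f$, positivity, the spectral theorem and the Jensen inequality give
\[
(\sup|f|)^2\langle1,T_t1\rangle_\pi\ge\langle f,T_tf\rangle_\pi\ge e^{t\mathcal Q_p(f)} .
\]
Thus $\Lambda=\ell$, which implies \eqref{eq:rayleigh}. \qed

\begin{cor}\label{cor:AS}
Consider \eqref{eq:AS} with $\kappa+1>2\rho$. Let $p_*>1$ be given by \eqref{eq:rayleigh} for Example \ref{ex:AS}, and put $\hat S_n=Y_n^{-1/(\rho-1)}$, which is positive for every step-size.
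\begin{enumerate}[(a)]
\item The error $\sup_n\|S_{t_n}-\hat S_n\|_p$ is $O(h)$ for $p<p_*$. For $p\ge p_*$, it is $O(h^{p_*/p-\eps})$ for every $\eps>0$.
\item No family of methods with mean step-size $h$ approximates $S$ uniformly in time with $L^p$ order larger than $\min\{1,p_*/p\}$.
\item The optimal mean-square order $\min\{1,p_*/2\}$ always exceeds $1/2$, and its infimum over the parameters is $1/2$.
\end{enumerate}
\end{cor}
\pf The mean value theorem and the moment bounds give $\|S_{t_n}-\hat S_n\|_p\le C\|X_{t_n}-Y_n\|_{p'}$ for every $p'>p$. This proves (a).

For (b), let $\tilde S_k$ be the output of any method. Project it onto $[h^\eps,h^{-\eps}]$ and raise the result to the power $1-\rho$, obtaining $\hat X_k$. The probability that $S_k$ lies outside this interval is $O(h^j)$ for every $j$, uniformly in $k$. Hence
\[
\|X_k-\hat X_k\|_p\le Ch^{-\eps\rho}\|S_k-\tilde S_k\|_p+Ch^2 .
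\]
Since $\eps$ is arbitrary, Theorem \ref{thm:main} gives (b).

For (c), take $\kappa=2$, $1<\rho<3/2$ and $(c_{-1},c_0,c_1,c_2)=(6,11,6,1)$. The drift of \eqref{eq:AS} is then $-(s-1)(s-2)(s-3)/s$, with slope $a=1/2$ at $s=2$. For small $c_3$, the transformed drift has a zero $x_\sigma$, and $x_\sigma\to2^{1-\rho}$, $b'(x_\sigma)\to a$ as $c_3\to0$. The invariant density $\varpi$ satisfies $\varpi'/\varpi=2b/\sigma^2$. Integration by parts therefore gives
\[
\mathcal Q_p(g/\sqrt\varpi)=\int\Big[\Big(\big(p-\tfrac12\big)b'-\frac{b^2}{2\sigma^2}\Big)g^2-\frac{\sigma^2}2(g')^2\Big]\dd x .
\]
Take $g(x)=|\sigma|^{-1/2}\phi((x-x_\sigma)/|\sigma|)$, where $\phi\in C_c^\infty(\R)$ and $\int\phi^2=1$. As $c_3\to0$, the right side tends to
\[
\big(p-\tfrac12\big)a-\tfrac12\int\big(\phi'(y)^2+a^2y^2\phi(y)^2\big)\dd y .
\]
By approximating a normalized multiple of $e^{-ay^2/2}$, we can bring this arbitrarily close to $(p-1)a$. For each $p>1$ we thus have $\Lambda(p)>0$ when $c_3$ is small. Hence $p_*\to1$. \qed

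\medskip
For a Lipschitz payoff at an integer time $T$, Corollary \ref{cor:AS} gives a bias $O(h)$ and level variances $O(h^\beta)$ for some $\beta>1$, uniformly in $T$. By \cite[Theorem 3.1]{Gi}, MLMC reaches root-mean-square error $\eps$ at cost at most $CT\eps^{-2}$, with $C$ independent of $T$. This holds for all non-critical parameters.

\subsection{Langevin equations}

\begin{thm}\label{thm:langevin}
Let $b=-\nabla H$ and $\sigma=\sqrt2I$ in Example \ref{ex:Rd}.
\begin{enumerate}[(a)]
\item One has $p_*=\infty$ if and only if $H$ is convex.
\item For every $d\ge5$, there is a potential $H$, the sum of a positive definite quadratic form and a trigonometric polynomial, for which $\lambda>0$. For this potential, $\inf_h\mathcal E^*_p(h)>0$ for every $p>0$.
\end{enumerate}
\end{thm}

The construction in (b) is suggested by isotropic Brownian flows of potential type, whose top exponent is positive exactly when $d>4$ \cite{LJ,BH}. We reproduce this behavior with additive noise by averaging.

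\medskip
\pf (a) If $H$ is convex, then $\|J_t\|\le1$ and $p_*=\infty$. Otherwise, some symmetric matrix $b'(z)$ has a positive eigenvalue. Let $\mu$ be its least positive eigenvalue, and let $\Pi_+$ project onto its positive eigenspaces. Choose a ball around $z$ on which $\|b'-b'(z)\|\le\mu/4$.

Let $v_t=J_tv_0$ for a unit vector $v_0=\Pi_+v_0$, and put $\omega_t=|\Pi_+v_t|^2-|v_t-\Pi_+v_t|^2$. While $X$ stays in the ball and $\omega_t>0$,
\[
\dot\omega_t\ge2\mu|\Pi_+v_t|^2-\tfrac\mu2|v_t|^2\ge\mu\,\omega_t .
\]
Thus $\|J_t\|\ge e^{\mu t/2}$ if $X$ stays in the ball up to time $t$. By (F1), (F3) and the Markov property, this event has probability at least $e^{-C(t+1)}$ when $X_0$ has law $\pi$. Hence $\Lambda(p)\ge p\mu/2-C$, and $p_*<\infty$.

(b) For $k\ne0$, let $\Pi_k=kk^{\mathsf T}/|k|^2$. If $k$ is uniformly distributed on the sphere and $|\theta|=1$, then $|\Pi_k\theta|^2-2|\Pi_k\theta|^4$ has mean
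\[
\frac1d-\frac6{d(d+2)}=\frac{d-4}{d(d+2)}>0 .
\]
Directions of integer vectors are dense. We can therefore choose finitely many pairwise non-parallel $k\in\mathbb Z^d\setminus\{0\}$ and numbers $a_k$ such that
\begin{equation}\label{eq:design}
\bar f(\theta):=\tfrac12\sum_ka_k^2|k|^2\big(|\Pi_k\theta|^2-2|\Pi_k\theta|^4\big)\ge c_*>0\qquad\text{for all }|\theta|=1 .
\end{equation}
For small $\eps>0$, define
\[
H(x)=\eps\sum_ka_k\cos\langle k,x\rangle+\tfrac{\eps^4}2|x|^2,\qquad
b_0(x)=\sum_ka_kk\sin\langle k,x\rangle,\qquad Q(x)=\sum_ka_k\Pi_k\cos\langle k,x\rangle .
\]
Then $b=\eps b_0-\eps^4x$ and $\sum_j\partial_j^2Q=-b_0'$. Let $X_0$ have the law $\pi\propto e^{-H}$, so that $\E|X_t|\le C\eps^{-2}$.

Fix a unit vector $v_0$, and put $v_t=J_tv_0$, $\theta_t=v_t/|v_t|$ and $u_t=(I+\eps Q(X_t))v_t$. In the It\^o formula for $u_t$, the drift terms of order $\eps$ cancel:
\[
\dd u_t=\sqrt2\,\eps\sum_j\partial_jQ\,v_t\,\dd W_t^j+\Big[\eps^2\big(Qb_0'+(b_0\cdot\nabla)Q\big)+O(\eps^4+\eps^5|X_t|)\Big]v_t\,\dd t .
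\]
Hence $\log|u_t|$ has drift $\eps^2f(X_t,\theta_t)+O(\eps^3+\eps^5|X_t|)$, where
\[
f(x,\theta)=\big\langle\theta,(Qb_0'+(b_0\cdot\nabla)Q)\theta\big\rangle+\sum_j\big(|\partial_jQ\,\theta|^2-2\langle\theta,\partial_jQ\,\theta\rangle^2\big).
\]
The averages of $Qb_0'$ and $(b_0\cdot\nabla)Q$ over a period are $\frac12\sum_ka_k^2|k|^2\Pi_k$ and its negative. The average of $f(\cdot,\theta)$ is therefore $\bar f(\theta)$. It follows that there is a smooth function $g(x,\theta)$, periodic in $x$, with $\sum_j\partial_{x_j}^2g=\bar f-f$.

Since $\dot\theta_t=O(\eps)$, the process $\log|u_t|+\eps^2g(X_t,\theta_t)$ has drift $\eps^2\bar f(\theta_t)+O(\eps^3+\eps^5|X_t|)$. Its stochastic integrands are bounded, and it differs from $\log|v_t|$ by a bounded amount. Taking expectations and using \eqref{eq:design}, we obtain $\lambda\ge c_*\eps^2-C\eps^3>0$ for small $\eps$. Theorem \ref{thm:main}(c) completes the proof. \qed

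\section{Conclusion}\label{sec:concl}

For the equations considered here, strong approximation on an infinite horizon is governed by the single exponent $p_*$. The optimal $L^p$ order is $\min\{1,p_*/p\}$, an explicit domain-preserving Euler scheme attains it, and forward step-size control cannot improve it. For the non-critical A\"{i}t-Sahalia model, this yields positive explicit approximations and MLMC error bounds whose constants do not depend on the horizon.

Several questions are not settled here. We have not determined the factor $h^{o(1)}$ in \eqref{eq:intro} for $p\ge p_*$, nor whether convergence without a rate holds when $\lambda=0$. The lower bounds do not cover methods that go back and refine earlier time intervals. The A\"{i}t-Sahalia model with $\kappa+1\le2\rho$ lies outside Assumption \ref{ass}, as do systems whose noise cannot be made additive and nondegenerate.

\end{document}
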